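# The Approximability of Correlated Orienteering and Correlated Knapsack Orienteering

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *correlated orienteering* (CorrO) and *correlated knapsack orienteering* (CorrKO), a vehicle moves in a metric space and processes jobs whose random sizes and rewards may be correlated. CorrO has one budget $B$ for travel plus processing. CorrKO has a travel budget $B$ and a processing budget $W$. The best published approximation ratios are $O(\log\log B)$ and $O(\log\log W)$. They come from non-adaptive policies, which cannot achieve a constant.

We obtain *constant-factor approximations for both problems against the optimal adaptive policy*, in quasi-polynomial time when the budgets are given in unary. The policies we compute are adaptive.

When $W$ is given in binary and $B$ in unary, we determine the approximability of CorrKO almost exactly. We give an $O(\sqrt{\log\log W})$-approximation in quasi-polynomial time, and show that under the Exponential Time Hypothesis no quasi-polynomial-time algorithm has ratio $o(\sqrt{\log\log W}/\log\log\log W)$. We also show that CorrKO is NP-hard to approximate within any constant, even with two-point distributions.

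## 1 Introduction

The *orienteering* problem asks for a rooted path of bounded length that collects maximum reward. It admits constant-factor approximations [BCK+07]. Gupta, Krishnaswamy, Nagarajan and Ravi [GKNR12] introduced a stochastic version, in which each vertex holds a job with a random size and a random reward. These two quantities may be correlated, and they are revealed when the job completes. In CorrO, travel and processing draw on a common budget $B$. In CorrKO, introduced by Alemán Espinosa and Swamy [AS24], they have separate budgets $B$ and $W$.

An *adaptive* policy may choose each job using the outcomes seen so far, whereas a *non-adaptive* policy fixes its route in advance. Approximation ratios are measured against $\mathit{OPT}$, the value of the best adaptive policy. The following is known.

1. CorrKO has a polytime $O(\log W)$-approximation, and an $O(\log\log W)$-approximation in time $(n+\log B)^{O(\log W\log\log W)}$ [AS24].
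2. CorrO has a polytime $O(\log n\log B)$-approximation [GKNR12], and an $O(\log\log B)$-approximation in quasi-polytime [AS24], improving on [BN14].
3. Non-adaptive policies can lose a factor $\Omega(\sqrt{\log\log W})$ for CorrKO [AS24] and $\Omega(\sqrt{\log\log B})$ for CorrO [BN14].

All of these algorithms are non-adaptive, so item 3 limits the method behind them. It does not limit algorithms in general. Can one compute a constant-factor *adaptive* policy, and if so, how fast?

### Our contributions

Let $\langle I\rangle$ be the length of an instance when travel times and $B$ are written in unary and all other numbers in binary. "Quasi-polytime" refers to $\langle I\rangle$; for CorrO, this is the convention of [BN14]. Running times omit factors polynomial in $\langle I\rangle$. For CorrO we set $W:=B$.

**1. Adaptive approximation algorithms.**

**Theorem 1.1** (Sections 4 and 5). *For every integer $1\le g\le\lceil\sqrt{\log\log W}\rceil$, one can compute a randomized adaptive $O(g)$-approximate policy for CorrKO, and for CorrO, in time*
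$$(nB\log W)^{O\left(g^2(\log W)^{1/g^2}+\log n\right)}.$$
*In particular, both problems admit:*

*(a) for every fixed $\delta>0$, an $O(1/\sqrt\delta)$-approximation in time $(nB\log W)^{O(\log^\delta W+\log n)}$;*

*(b) an $O(\sqrt{\log\log W})$-approximation in time $(nB\log W)^{O(\log\log W+\log n)}$.*

Part (a) is a quasi-polytime constant-factor approximation for CorrO. It is also one for CorrKO whenever $W$ is quasi-polynomially bounded. Part (b) runs in quasi-polytime for every $W$. By the reduction in [AS24, Section 6], both guarantees extend to CorrKO with cancellations.

**2. Hardness of approximation.** For large $W$, Theorem 1.1 is essentially optimal.

**Theorem 1.2** (Section 3). *The following hold for approximating the optimal value of CorrKO, even when every job has a two-point distribution.*

*(a) Every constant ratio is NP-hard.*

*(b) For any $\delta>0$, ratio $(\log\log W)^{1/2-\delta}$ is not achievable in quasi-polytime, unless NP has quasi-polytime algorithms.*

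*(c) Under the Exponential Time Hypothesis (ETH), ratio $o(\sqrt{\log\log W}/\log\log\log W)$ is not achievable in quasi-polytime. Moreover, a constant ratio $g\ge2$ is not achievable in time $\exp\bigl(\langle I\rangle^{c/(g^2\log g)}\bigr)$, where $c>0$ is an absolute constant.*

So the quasi-polytime approximability of CorrKO is $(\log\log W)^{1/2\pm o(1)}$. The trade-off between time and ratio is nearly tight as well, since Theorem 1.1 gives ratio $O(g)$ in time $\exp(\langle I\rangle^{O(1/g^2)})$ for fixed $g$.

The hard instances have optimal policies that are non-adaptive, so this barrier is separate from the adaptivity gap. Theorem 1.2 also applies to *orienteering with knapsack deadlines* (OrientKD), the deterministic problem that [AS24] isolated as the core of the two-point case.

Our algorithms are not polynomial-time, and their running time depends on $B$ rather than $\log B$. We prove no hardness result for CorrO.

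### Technical overview

**Algorithms.** Divide the processing clock into about $\log W$ geometrically growing phases. If a job could be rewarded repeatedly, the problem would be a Markov decision process on locations, travel times and phases. The difficulty is to limit repetition without remembering all visited jobs. Conditioning an LP along a hierarchy of phase intervals limits repetition to the depth of the hierarchy, which by itself gives only $O(\log\log W)$.

We do better by cutting the recursion short at random and serving a whole interval of phases with one route. A unit of reward may be claimed only in an interval that lies within $g$ levels of the phase in which it expires. Then only $g$ levels can produce repeated claims, and each produces $O(1/g)$ of them in expectation. Repetition therefore costs a constant, random stopping costs $O(g)$, and the hierarchy can have $g^2$ levels.

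Routes can be optimized only approximately, and an error in the value of the future would compound from one interval to the next. Lemma 5.1 shows how to lose a constant factor on the immediate reward and *nothing* on the future value.

**Hardness.** Exponentially separated sizes let us give each job a window of phases. We nest a label-cover gadget to depth $h$ and place equal reward on windows at each depth. For a satisfiable formula, each visit collects reward from all $h$ depths.

For an unsatisfiable formula, the opportunities to reach a given location behave like a critical branching process, which survives $k$ generations with probability $O(1/k)$. A route may instead abandon the gadget, but such a visit gains at most $k$ further depths. The reward per visit is thus $O(k+h/k)$, which is $O(\sqrt h)$ for $k=\sqrt h$.

### Related work

**Stochastic packing and routing.** Truncating sizes and subsampling jobs are standard in this area [DGV08, GKMR11, GKNR12]. Our routing subroutine is due to [FS21] and [AS24]. Solving a configuration LP by approximate dual separation follows [CV02, BN14, AS24].

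**Submodular Markov decision processes.** Our LP conditions only on the past, along a hierarchy of intervals. We take this idea from Rohwedder and Zenklusen [RZ26], who obtain an $O(\log H)$-approximation for horizon $H$. It is related to recursive greedy [CP05]. The early stopping and the treatment of approximately optimized routes are new here.

**Hardness.** The recursive use of a covering gadget follows Halperin and Krauthgamer [HK03], and our set system is of the kind used in [LY94]. Our "hubs" resemble the bidders in hardness proofs for welfare maximization [KLMM08]. Garg, Khanna and Kumar [GKK21] proved super-constant hardness for orienteering with *multiple* time windows per vertex. Encoding deadlines by two-point distributions is from [AS24].

## 2 Preliminaries and notation

Logarithms are to base 2. We write $[n]=\{1,\dots,n\}$ and $[\![n]\!]=\{0,\dots,n\}$. An instance has a metric $(V,d)$ on $n$ vertices, with nonnegative integer distances, and a root $\rho$. Distinct vertices may be co-located. We assume $B,W\ge4$ and $d(\rho,v)\le B$ for all $v$.

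Job $v$ has an integer size $S_v\ge0$ and a reward $R_v\ge0$, with an explicitly given rational joint distribution. Different jobs are independent, and the root has size and reward $0$. Each job may be processed once, without preemption.

If $v$ is started after total travel $x$ and total processing $t$, its expected reward is
$$\pi_v(x,t)=\begin{cases}\mathbb E[R_v\mathbf 1\{x\le B,\ t+S_v\le W\}]&\text{in CorrKO},\\ \mathbb E[R_v\mathbf 1\{x+t+S_v\le B\}]&\text{in CorrO}.\end{cases}$$
A policy starts a job before seeing its outcome, so its value is the expected sum of $\pi_v(x,t)$ over the jobs it starts. Our algorithm uses only that $\pi_v$ is non-increasing in both arguments and vanishes when $x>B$ or $t>W$. We may let a policy continue past the budgets, since it earns nothing there.

In *knapsack monotone-reward TSP*, we are given a start vertex, vertex weights, a capacity, and non-increasing reward functions $f_v\ge0$. We seek a path from the start vertex, with total weight within the capacity, that maximizes $\sum_v f_v(\text{travel time to }v)$ over its vertices.

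**Theorem 2.1** ([FS21]; [AS24, Corollary 2.2]). *For integer distances at most $2B$, knapsack monotone-reward TSP has an $\alpha$-approximation with $\alpha=O(1)$ that runs in time $n^{O(\log nB)}$.*

A *label-cover* instance is a bipartite graph $(X,E)$ without isolated vertices, a label set $\mathbb Z_Q$, and a map $f_e:\mathbb Z_Q\to\mathbb Z_Q$ for each edge. We write edges as $e=(x,y)$, with $x$ on the left. A labeling $\sigma$ satisfies $e$ if $f_e(\sigma(x))=\sigma(y)$.

**Theorem 2.2** ([ALM+98, Raz98]). *For $0<\gamma\le1/2$, a 3SAT formula with $m$ clauses can be mapped in time $m^{O(\log(1/\gamma))}$ to a label-cover instance with $Q=\mathrm{poly}(1/\gamma)$ such that the following holds. If the formula is satisfiable, some labeling satisfies all edges. Otherwise, every labeling satisfies at most a $\gamma$-fraction of them.*

**Theorem 2.3** ([NN93]). *In time $\mathrm{poly}(Q/\beta)$ one can construct a multiset $\Xi\subseteq\{\pm1\}^{\mathbb Z_Q}$ with $|\mathbb E_{\xi\in\Xi}\prod_{b\in A}\xi_b|\le\beta$ for all nonempty $A\subseteq\mathbb Z_Q$.*

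Adding the negation of every vector preserves this property, so we take $\Xi$ to be closed under negation.

## 3 A hardness result for CorrKO

Fix an integer $k\ge2$ and let $h=k^2$. Given a formula with $m$ clauses, apply Theorem 2.2 with $\gamma=h^{-3}$ and Theorem 2.3 with $\beta=1/h$.

**The gadget.** Let $\Omega=E\times\Xi$. For a left vertex $x$ and a right vertex $y$, define
$$\Omega_{x,a}=\{(e,\xi):x\in e,\ \xi_{f_e(a)}=1\},\qquad \Omega_{y,b}=\{(e,\xi):y\in e,\ \xi_b=-1\}.$$
On both sides, $|\Omega_{x,a}|=\deg(x)|\Xi|/2$. If $\sigma$ satisfies all edges, then the sets $\Omega_{x,\sigma(x)}$, $x\in X$, partition $\Omega$. Order each of the sets $\Omega_{x,a}$ arbitrarily.

Let $M=12h^2|X|$. We define two sets.

- The *places* are $U=\mathbb Z_Q\times[M]\times\Omega$. The first coordinate of a place is its *hub*.
- The *slots* $T$ are the tuples $(x,a,\mu,i)$ with $x\in X$, $a\in\mathbb Z_Q$, $\mu\in[M]$ and $i\in[\deg(x)|\Xi|/2]$, ordered lexicographically.

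Both sets have size $N:=QM|\Omega|$. Slots with the same $(x,a)$ form a *block*, and slots with the same $(x,a,\mu)$ form a *segment*. There are $D:=Q|X|$ blocks.

For each hub $j$, the slot $(x,a,\mu,i)$ *admits* exactly one place, namely $(j,\mu,\omega)$ where $\omega$ is the $i$-th element of $\Omega_{x,a+j}$.

**The composition.** A *time* is a string in $T^h$, and times are ordered lexicographically. A *level-$i$ block* or *level-$i$ segment* is the interval of times obtained by fixing the first $i-1$ slots and the block or segment of the $i$-th slot.

A *location* is a string $u\in U^h$. Its *$i$-address* is $(u_1,\dots,u_{i-1},\mathrm{hub}(u_i))$ for $i\le h$, and its $(h+1)$-address is $u$ itself. Two distinct locations are at distance
$$hD+N^{h+1-i},$$
where $i$ is the least index at which their addresses differ. The root is at distance $hD+N^h$ from every location. This is an ultrametric. Set $B=3hDN^h$.

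A string $p\in T^\ell$ *admits* a string $u$ of at least $\ell$ places if $p_i$ admits $u_i$ for all $i\le\ell$. For each $\ell\in[h]$, each $p\in T^\ell$, and each location $u$ admitted by $p$, create a *level-$\ell$ request* $(p,u)$ at $u$. Its *window* is the interval of times with prefix $p$.

A *schedule* is a sequence of distinct requests, each assigned a time in its window, such that the times are non-decreasing and the rooted path through the requests has length at most $B$.

**Theorem 3.1.** *If the formula is satisfiable, some schedule has $hN^h$ requests.*

**Theorem 3.2.** *If the formula is unsatisfiable, every schedule has at most $13kN^h$ requests.*

We first show that these imply the hardness result.

*Proof of Theorem 1.2.* Let the vertices be the root and the requests, and let $n$ be their number. Number the times $1,\dots,N^h$, and write $[a_v,b_v]$ for the window of request $v$. Put $W=2n^{N^h+1}$ and
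$$(S_v,R_v)=\begin{cases}(W-n^{b_v+1}+1,\ 2n)&\text{with probability }1/(2n),\\ (n^{a_v},\ 0)&\text{otherwise}.\end{cases}$$
Then $\pi_v(x,t)=\mathbf 1\{x\le B,\ t<n^{b_v+1}\}$.

Once an outcome of the first kind occurs, every $\pi_v$ vanishes. So a deterministic policy is effectively the sequence of jobs that it follows while all outcomes are of the second kind. Along this sequence, $v$ starts before $n^{b_v+1}$ exactly when $a_w\le b_v$ for all earlier $w$.

The jobs with $\pi_v=1$ therefore form a schedule: give each one the largest $a_w$ among itself and its predecessors. Conversely, following a schedule earns at least half its number of requests, because $(1-1/(2n))^n\ge1/2$. Hence $\mathit{OPT}\ge hN^h/2$ in the satisfiable case, and $\mathit{OPT}\le13kN^h$ otherwise. The gap is $k/26$.

We have $N=m^{O(\log k)}$. So $\log W$, $\langle I\rangle$ and the construction time are all at most $m^{O(k^2\log k)}$.

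For (a), take $k$ constant. For (b), take $k=\lceil\log m\rceil^{\lceil1/\delta\rceil}$. The instance has quasi-polynomial length, and $\log\log W=O(k^{2+\delta}\log k)$. Thus $(\log\log W)^{1/2-\delta}=o(k)$.

For (c), recall that ETH excludes time $2^{o(m)}$ [IPZ01]. Take $k=\lceil m^\delta\rceil$. Then $\log\log W=O(k^2\log^2k)$, so $\sqrt{\log\log W}/\log\log\log W=O(k)$. Any given quasi-polynomial bound in $\langle I\rangle$ is $2^{o(m)}$ when the constant $\delta$ is small enough. For the last assertion, take $k=\lceil27g\rceil$ and choose $c$ so that $\langle I\rangle^{c/(g^2\log g)}\le\sqrt m$. ∎

Feeding a policy the outcomes of the second kind extracts a schedule. So the theorem also applies to algorithms that output policies, under the randomized versions of the assumptions if the policy is randomized.

In OrientKD, the total weight of the path up to and including each visited vertex must be at most that vertex's deadline. With weights $n^{a_v}$ and deadlines $n^{b_v+1}-1$, the feasible paths are exactly the schedules, which gives the same hardness for OrientKD.

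### Proof of Theorem 3.1: satisfiable formulas

Let $\sigma$ satisfy all edges. Map each slot of block $(x,a)$ to the place that it admits in hub $\sigma(x)-a$. For each hub $j$ and each $x$, exactly one block $(x,a)$ uses $j$, and it covers $\Omega_{x,\sigma(x)}$ once for each $\mu$. So this map $\varphi:T\to U$ is a bijection.

At time $t$, visit $(\varphi(t_1),\dots,\varphi(t_h))$ and serve one request of each level. The locations are distinct, so we serve $hN^h$ distinct requests.

For $i\le h$, the $i$-address changes only on entering a level-$i$ block. So for every $i\le h+1$, at most $DN^{i-1}$ moves change the $i$-address, counting the move from the root. The total length is at most $hDN^h+(h+1)DN^h\le B$. ∎

### Proof of Theorem 3.2: unsatisfiable formulas

An *assignment* is a map $T\to U$ that sends every slot to a place it admits and uses a single hub on each segment.

**Lemma 3.3.** *Fix $Z\ge0$ assignments, and let $Z'$ be the total number of preimages under them of a uniformly random place. For all $z\in[0,1]$, with $0^0=1$,*
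$$\mathbb E[z^{Z'}]\ge\Bigl(\frac{1+z}2\Bigr)^{2Z}-\frac{4Z}h.$$

*Proof.* Assume $Z\ge1$. Write the random place as $(j,\mu,(e,\xi))$, with $e=(x,y)$. For each vertex $v\in X$, form a multiset $A_v$ of labels by adding $a+j$ each time an assignment sends segment $(v,a,\mu)$ to hub $j$. The average of $|A_v|$ over $j$ is $Z$. So $\nu:=|A_x|+|A_y|$ has mean $2Z$.

Call $(j,\mu,e)$ *consistent* if $f_e(A_x)$ meets $A_y$. For fixed $(j,\mu)$, label each $v$ by a random member of $A_v$, or arbitrarily if $A_v$ is empty. This satisfies each consistent edge with $\nu\le h$ with probability at least $h^{-2}$. Therefore
$$\Pr[\text{consistent}]\le\Pr[\nu>h]+\gamma h^2\le(2Z+1)/h.$$

Fix a triple that is not consistent. Then $Z'=\sum_b\nu_b\mathbf 1\{\xi_b=s_b\}$ for some signs $s_b$ and some integers $\nu_b\ge0$ that sum to $\nu$. Hence
$$z^{Z'}=\prod_b\Bigl(\frac{1+z^{\nu_b}}2-s_b\xi_b\,\frac{1-z^{\nu_b}}2\Bigr).$$
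As a polynomial in $\xi$, this has coefficients whose absolute values sum to $1$. By convexity, its constant term is at least $((1+z)/2)^\nu$. Its mean over $\Xi$ is thus at least $((1+z)/2)^\nu-1/h$.

Now average over the triples and apply Jensen's inequality. The total error is at most $(2Z+2)/h\le4Z/h$. ∎

**Lemma 3.4.** *Let $\varphi$ map strings of slots to places, so that $t\mapsto\varphi(pt)$ is an assignment for every string $p$ of length less than $k$. Then $(\varphi(t_1),\varphi(t_1t_2),\dots,\varphi(t_1\cdots t_k))$ takes at most $8N^k/k$ values as $t$ ranges over $T^k$.*

*Proof.* Choose $u\in U^k$ uniformly. Let $Z_r$ count the strings in $T^r$ whose successive prefixes are mapped to $u_1,\dots,u_r$. Then $Z_0=1$, and $\mathbb E Z_r=1$ because $|T|=|U|$.

Given $u_1,\dots,u_r$, the variable $Z_{r+1}$ counts the preimages of $u_{r+1}$ under $Z_r$ assignments. By Lemma 3.3,
$$\mathbb E[z^{Z_{r+1}}]\ge\mathbb E\bigl[((1+z)/2)^{2Z_r}\bigr]-4/h.$$
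Put $z_0=0$ and $z_{r+1}=((1+z_r)/2)^2$. Iterating gives $\Pr[Z_k=0]\ge z_k-4k/h$.

The numbers $\theta_r=1-z_r$ satisfy $\theta_{r+1}=\theta_r-\theta_r^2/4$, so $1/\theta_{r+1}\ge1/\theta_r+1/4$. Thus $\theta_k\le4/k$, and $\Pr[Z_k>0]\le8/k$. ∎

Now fix a schedule. A *visit* $(t,u)$ is a maximal run of requests with the same time $t$ and location $u$. There are at most $B/(hD)=3N^h$ moves and fewer than $N^h$ changes of time, so there are at most $4N^h$ visits.

The *depth* of a visit is the length of the longest prefix of $t$ that admits $u$. A visit serves at most one request of each level up to its depth, and none of a higher level.

A move that changes the $i$-address costs at least $N^{h+1-i}$, so there are at most $3hDN^{i-1}$ such moves. Call a level-$i$ segment *broken* if the visits during it do not all have the same $i$-address. Each broken segment contains one of these moves.

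**Claim 3.5.** *At most $N^i/(2h)$ pairs $(p,w)\in T^i\times U^i$ have all of the following properties: $p$ lies in a broken level-$i$ segment, $p$ admits $w$, and some visit $(t,u)$ has prefixes $(p,w)$.*

*Proof.* At most $3hDN^{i-1}|\Omega|$ strings $p$ lie in broken segments. Given $p$, an admitted $w$ is determined by its $i$-address. So the number of choices for $w$ is at most one more than the number of changes of $i$-address during $p$. The total is at most
$$3hDN^{i-1}(|\Omega|+1)\le6h|X|N^i/M=N^i/(2h).\qquad∎$$

Consider a level-$\ell$ request served by a visit $(t,u)$. It is of one of three types.

1. *The visit has depth less than $\ell+k$.* Each visit serves at most $k$ such requests, for a total of at most $4kN^h$.

2. *The depth is at least $\ell+k$, and $t$ lies in a broken level-$i$ segment for some $i\in[\ell,\ell+k]$.* Given $\ell$ and $i$, the request is determined by a pair from Claim 3.5 and the last $h-i$ coordinates of $u$. The total is at most $h(k+1)N^h/(2h)\le kN^h$.

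3. *Neither of the above.* Give every unbroken level-$i$ segment that has visits the common hub of their $i$-th places, and give all other segments hub $0$. For $p\in T^i$, let $\varphi(p)$ be the place that $p_i$ admits in the hub of $p$'s segment. Then $u_i=\varphi(t_1\cdots t_i)$ for $\ell\le i\le\ell+k$.

   Fix $t_1\cdots t_\ell$. Its segment is unbroken, so $u_1,\dots,u_\ell$ are determined. By Lemma 3.4, the next $k$ coordinates of $u$ have at most $8N^k/k$ possible values. This gives at most $8N^h/k$ requests per level, and $8kN^h$ in total.

The three bounds add up to $13kN^h$. ∎

## 4 Approximation algorithms for CorrKO and CorrO

We treat both problems at once. Fix $g$ as in Theorem 1.1, and let $\varepsilon=1/20$.

### 4.1 Phases, elements and trips

**Phases.** Let $\mathrm{ph}(t)=\lfloor\log(t+1)\rfloor$. A job is started in *phase* $j$ if the total processing time $t$ before it has $\mathrm{ph}(t)=j$, in which case $t\ge2^j-1$. Put
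$$q=\bigl\lceil(\mathrm{ph}(W)+1)^{1/g^2}\bigr\rceil,\qquad L=q^{g^2}.$$
All relevant phases lie in $[\![L-1]\!]$, and $L=(\log W)^{O(1)}$.

An *aligned interval of height $i$* is a set of phases of the form $\{aq^i,\dots,(a+1)q^i-1\}$. We build a binary tree with root $[\![L-1]\!]$ by peeling the $q$ aligned subintervals off each aligned interval, one at a time from the left. The left child of a node is the next subinterval, and the right child is the union of the remaining ones. The leaves are single phases, and the depth is at most $qg^2$.

A *stage* is an aligned interval whose height is one of $0,g,2g,\dots,(g-1)g$. For a stage $J$, let $J^+$ be the aligned interval that contains $J$ and is $g$ higher. Let $k_J$ and $k_J^+$ be the last phases of $J$ and $J^+$. Each of the $g$ heights contributes at most one right sibling, so we have the following.

(∗) *The phases of $J^+$ after $J$ are the union of at most $g$ nodes, each a right sibling of $J$ or of an ancestor of $J$.*

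**Elements.** For each job $v$, list the distinct positive values of $\pi_v(x,2^j-1)$, over $x\in[\![B]\!]$ and $j\in[\![L-1]\!]$, as $\theta_1<\theta_2<\cdots$. Let $\theta_0=0$. Each pair $e=(v,\theta_i)$ is an *element* of $v$, with weight $w_e=\theta_i-\theta_{i-1}$.

This element is *alive* at $(x,j)$ if $\pi_v(x,2^j-1)\ge\theta_i$. By convention, nothing is alive when $j=L$. An element stays alive when $x$ or $j$ decreases. The elements of $v$ alive at $(x,j)$, for $j<L$, have total weight $\pi_v(x,2^j-1)$.

**States.** A *state* is a triple $(u,x,b)\in V\times[\![B]\!]\times[\![L]\!]$. It records a position, a bound on the travel so far, and the first phase in which we may process a job. Write
$$(u,x,b)\preceq(u',x',b')\quad\text{if}\quad x+d(u,u')\le x'\ \text{ and }\ b\le b'.$$
This relation is reflexive and transitive. For a size $S$, let $\mathrm{wait}(S)=\min\{L,\mathrm{ph}(S)+3\}$.

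**Trips.** Fix a stage $J$, and let $T_J=2^{k_J+1}-1$. A size is *large* if it is at least $T_J$. The *load* of $v$ is $\ell_v=\mathbb E[\min\{S_v,T_J\}]/T_J$. Note that $\Pr[S_v\text{ is large}]\le\ell_v\le1$.

A *trip* for $J$ from a state $s=(u,x,b)$ specifies distinct jobs $v_1,\dots,v_r$, labels $x_1,\dots,x_r$, and an end state $s'=(u',x',b)$, with
$$s\preceq(v_1,x_1,b)\preceq\dots\preceq(v_r,x_r,b)\preceq s'.$$
It also specifies sets $C_1,\dots,C_r$ of elements, and a map $\psi$ that sends each state $\tilde s$ to a state $\psi(\tilde s)\succeq\tilde s$. We require the following.

- **(T1)** If $b>k_J$, then $r=0$.
- **(T2)** Either $\sum_i\ell_{v_i}\le1/2$, or $r=1$ and $x_1=x'$.
- **(T3)** Each element of $C_i$ belongs to $v_i$, is alive at $(x_i,k_J)$, and is not alive at $(x',k_J^++1)$.

To execute the trip, go through $i=1,\dots,r$ and *try* $v_i$ independently with probability $\varepsilon$. A try *claims* the elements of $C_i$ and draws a size $S$ from the distribution of $S_{v_i}$. If $S$ is large, the trip stops and returns $\psi(v_i,x_i,\mathrm{wait}(S))$. If no large size occurs, it returns $\psi(s')$. In both cases the returned state is $\succeq s$.

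### 4.2 Configuration LP and adaptive algorithm

We define a tree of *contexts*. Each context has a node of the binary tree and a state. The initial context $c_0$ has the root node and the state $(\rho,0,0)$.

If the node of $c$ is not a leaf, then $c$ has the following children:

- a child $\mathrm{left}(c)$, with the left child node and the same state;
- for each state $s$, a child $\mathrm{right}(c,s)$, with the right child node and state $s$.

Contexts with different ancestors are distinct. Their number is $\Gamma=(nBL)^{O(qg^2)}$.

The *actions* at $c$ are "split", if its node is not a leaf, and all trips $\kappa$ from its state, if its node is a stage. The variable $\mu_{c,a}\ge0$ represents the probability of reaching $c$ and taking action $a$. Let $\mathrm{Sub}(c)$ consist of $c$ and its descendants. Let $\mathrm{End}(c)$ consist of the contexts obtained from $c$ by zero or more right steps. The LP is
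$$\max\ \sum_e w_e z_{c_0,e}\tag{P}$$
subject to
$$p_{c_0}=1,\qquad p_c=\sum_a\mu_{c,a},\qquad p_{\mathrm{left}(c)}=\mu_{c,\mathrm{split}},\tag{1}$$
$$p_{\mathrm{right}(c,s)}=\sum_{c'\in\mathrm{End}(\mathrm{left}(c))}\ \sum_\kappa\mu_{c',\kappa}\Pr[\kappa\text{ returns }s],\tag{2}$$
$$z_{c,e}=\sum_{c'\in\mathrm{Sub}(c)}\ \sum_\kappa\mu_{c',\kappa}\Pr[\kappa\text{ claims }e],\tag{3}$$
$$z_{c,e}\le\frac{p_c}{2g}.\tag{4}$$

**Theorem 4.1.** *In time $\mathrm{poly}(\Gamma,\langle I\rangle)$, with as many calls to the algorithm of Theorem 2.1, one can compute a feasible solution to (P) of value $\Omega(\mathit{OPT}/(\alpha g))$.*

We defer the proof to Section 5. Given such a solution, our policy calls $\mathrm{Run}(c_0)$.

> **Procedure $\mathrm{Run}(c)$**
>
> 1. Choose action $a$ with probability $\mu_{c,a}/p_c$.
> 2. If $a$ is a trip, execute it and return the state that it returns.
> 3. If $a$ is "split", let $s=\mathrm{Run}(\mathrm{left}(c))$ and return $\mathrm{Run}(\mathrm{right}(c,s))$.

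The first time a job is tried, the vehicle travels to it and processes it, and the try uses its actual size. On later tries, the vehicle stays where it is and samples a size. So the sizes of all tries are independent, as the definition of a trip requires.

By the triangle inequality, the actual travel never exceeds the current label. The actual processing time never exceeds the *virtual clock*, which we define as the total size of all tries so far.

**Analysis.** By (1), (2) and induction in the order of execution, context $c$ is called with probability $p_c$. A call uses fresh randomness. So by (3) and (4), *whatever happened before the call*, it claims any given element at most $1/(2g)$ times in expectation.

Fix a try of a job $v_i$ in a trip for a stage $J$. Its *record* consists of:

- the actions chosen so far;
- how each earlier trip ended, including the job and size if it stopped early;
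- the fact that the current trip reaches and tries $v_i$.

Given the record, the virtual clock before the try is independent of the size drawn in this try and of all later draws and choices.

**Lemma 4.2.** *Given the record, the virtual clock before the try is at most $2^{k_J}-1$ with probability at least $1/2$.*

*Proof.* Write $k=k_J$. By (T1), every earlier size $S$ that stopped a trip has $\mathrm{wait}(S)\le k$, and hence $\mathrm{ph}(S)\le k-3$. These sizes have strictly increasing phases. Indeed, after such a size $S$, any nonempty trip is for a stage $J'$ with $k_{J'}\ge\mathrm{wait}(S)$, and a large size for $J'$ has phase greater than $k_{J'}$. Their sum is therefore less than $\sum_{j\le k-3}2^{j+1}<2^{k-1}$.

Now consider a job $v$ that a trip for a stage $J'$ passed without stopping. The record says only that $v$ was not both tried and large. Its expected contribution to the clock is thus at most $\varepsilon\ell_vT_{J'}/(1-\varepsilon)=\ell_vT_{J'}/19$.

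Each trip has total load at most $1$, and the trips so far have distinct last phases, all at most $k$. So these contributions have expected sum less than $2^{k+2}/19<2^{k-2}$. By Markov's inequality, their sum is less than $2^{k-1}$ with probability at least $1/2$. The clock is an integer, and the lemma follows. ∎

**Lemma 4.3.** *Let $e\in C_i$. Given the record, with probability at least $1/4$ the element $e$ is never claimed after this try.*

*Proof.* Let $x'$ be the label of the trip's end state. By (T2), with probability at least $1/2$ the trip returns a state with label at least $x'$. Condition on this event.

By (T3), $e$ is not alive at $(x',k_J^++1)$. So any later trip that claims $e$ has its last phase in $J^+$. By (∗), this trip occurs within one of at most $g$ later calls. These calls claim $e$ at most $g\cdot\frac1{2g}=\frac12$ times in expectation. Markov's inequality completes the proof. ∎

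*Proof of Theorem 1.1.* Say that $e=(v,\theta)$ is *covered* if $v$ is actually started at a point $(x,t)$ with $\pi_v(x,t)\ge\theta$. The value of the policy is at least $\sum_ew_e\Pr[e\text{ is covered}]$.

Suppose that a try claims $e$ and satisfies the clock bound of Lemma 4.2. The job $v$ was actually started at this try or earlier. Since $e$ is alive at $(x_i,k_J)$, it is covered.

By the two lemmas and conditional independence, each claim of $e$ has probability at least $1/8$ of satisfying the clock bound and being the last claim of $e$. At most one claim is last, so $\Pr[e\text{ is covered}]\ge z_{c_0,e}/8$.

The policy therefore earns at least one eighth of the value of the LP solution, which is $\Omega(\mathit{OPT}/g)$ by Theorem 4.1. The running time follows from $q=O((\log W)^{1/g^2})$ and Theorem 2.1. For (a), take $g=\min\{\lceil\delta^{-1/2}\rceil,\lceil\sqrt{\log\log W}\rceil\}$. For (b), take $g=\lceil\sqrt{\log\log W}\rceil$. ∎

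## 5 Solving the LP (P)

We move constraints (4) into the objective and approximately solve the resulting problem by dynamic programming. Let $\eta=\varepsilon/(24\alpha)$.

Fix a deterministic optimal policy that starts no job with $x>B$ or $t>W$. For the analysis, whenever it finishes a job in a later phase than the one in which it started that job, *mark* the job independently with probability $1/2$.

For $j\in[\![L]\!]$, define a random state $s_j^*=(u,x,b)$ from the jobs that the optimal policy starts in phases before $j$. Here $u$ and $x$ are its position and travel after these jobs. The value $b$ is the largest $\mathrm{wait}(S_v)$ over the marked ones, or $0$ if none is marked. Then $s_0^*=(\rho,0,0)$ and $s_j^*\preceq s_{j+1}^*$.

For a stage $J$ with first phase $j$, define a random set $F_J$ of elements. It is empty if the third coordinate of $s_j^*$ exceeds $k_J$. Otherwise, it contains $e$ if the optimal policy starts the job of $e$ in a phase of $J$, at a travel time $x$ such that $e$ is alive at $(x,k_J)$ but not at $(x,k_J^++1)$.

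**Lemma 5.1.** *Given a stage $J$ with first phase $j$, a state $s$, element weights $y\ge0$, and a rational-valued function $\Phi$ on states, one can compute a trip from $s$ such that*
$$\mathbb E\bigl[y(\text{claimed elements})+\Phi(\text{returned state})\bigr]\ \ge\ \mathbb E\bigl[\eta\,y(F_J)+\Phi(s^*_{k_J+1})\bigm|\mathcal H\bigr].$$
*This holds for every history $\mathcal H$ of outcomes and marks of the jobs started before phase $j$ for which $s_j^*=s$. The computation takes polynomial time and polynomially many calls to the algorithm of Theorem 2.1.*

The approximation factor multiplies only the first term on the right. We prove the lemma at the end of the section.

A *plan* chooses one action at every context. Running a plan yields values $\mu,p,z$ that satisfy (1)–(3). For multipliers $\lambda_{c,e}\ge0$, let
$$\mathcal L_\lambda=\sum_ew_ez_{c_0,e}-\sum_{c,e}\lambda_{c,e}\Bigl(z_{c,e}-\frac{p_c}{2g}\Bigr).$$

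**Lemma 5.2.** *For every rational $\lambda\ge0$, one can compute a plan with $\mathcal L_\lambda\ge\eta\,\mathit{OPT}/(24g)$. The time and the number of subroutine calls are polynomial in $\Gamma$, $\langle I\rangle$ and the encoding length of $\lambda$.*

*Proof.* The quantity $\mathcal L_\lambda$ is the expected total of two kinds of payoff. Calling $c$ pays $\sum_e\lambda_{c,e}/(2g)$. A claim of $e$ by a trip at $c$ pays
$$y_{c,e}:=w_e-\sum_{c':\,c\in\mathrm{Sub}(c')}\lambda_{c',e}.$$

*The dynamic program.* The routine $\mathrm{Best}(c,\Phi)$ chooses actions in $\mathrm{Sub}(c)$. It returns their expected payoff plus the expected $\Phi$-value of the returned state. It takes the better of the following options, where available.

- Use the trip of Lemma 5.1 for the weights $\max\{y_{c,e},0\}$, omitting claims with $y_{c,e}<0$.
- Split. Compute $\Phi'(s)=\mathrm{Best}(\mathrm{right}(c,s),\Phi)$ for every $s$, and then compute $\mathrm{Best}(\mathrm{left}(c),\Phi')$.

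We call $\mathrm{Best}(c_0,0)$, which handles each context once.

*A reference run.* Give every stage an independent coin that shows heads with probability $1/g$. The reference run starts at $c_0$. At a context with node $I$, it returns $s^*_{\max I+1}$ if $I$ is a leaf or a stage with heads. Otherwise it splits. Every context that it calls, with node $I$, has state $s^*_{\min I}$.

Suppose that the optimal policy starts $v$ in phase $j$ at travel time $x$, and that an element $e$ of $v$ is alive at $(x,j)$. The *home* of $e$ is the largest stage $J\ni j$ such that $e$ is alive at $(x,k_J)$. It exists because $\{j\}$ is a stage. Moreover, $e$ is not alive at $(x,k_J^++1)$. Indeed, either $J^+$ is a stage and $J$ is maximal, or $k_J^++1=L$.

When the reference run reaches a stage $J$ with heads, it makes an $\eta$-fraction of a claim on each $e\in F_J$ whose home is $J$. It receives the same payoffs as a plan, with each fractional claim paid in proportion.

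We show by induction that $\mathrm{Best}(c,\Phi)$ is at least the reference run's expected payoff within $c$ plus the expected $\Phi$-value of its returned state, conditioned on any past that leads to $c$. Condition also on the coin of $c$'s node, if it has one. If the reference run does not split, Lemma 5.1 applies. If it splits, apply the induction hypothesis to the right children and then to the left child. It therefore remains to bound $\mathcal L_\lambda$ for the reference run.

*The reference run satisfies (4).* Fix the optimal policy's outcomes, the marks, and the coins of the strict ancestors of $c$'s node. These determine whether $c$ is called. Each element has at most one home. To be claimed within $c$, its home must lie in the subtree of $c$'s node and must show heads. Hence $z_{c,e}\le\eta p_c/g\le p_c/(2g)$, and $\mathcal L_\lambda\ge\sum_ew_ez_{c_0,e}$.

*The reference run has large value.* Fix the optimal policy's outcomes, and consider $e$, $x$, $j$ and the home $J$ as above. With probability at least $(1-1/g)^{g-1}/g\ge1/(3g)$, the stage $J$ shows heads and no stage above it does.

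We have $e\in F_J$ unless some marked job started before $J$ has $\mathrm{wait}(S)>k_J$. Such a job has $\mathrm{ph}(S)\ge j-2$, and it finishes in a later phase than it starts. At most three jobs started before $J$ have both properties: after the first of them the phase is at least $j-2$, and each further one advances the phase. So with probability at least $1/8$, none of them is marked.

Coins and marks are independent, so the expected claim on $e$ is at least $\eta/(24g)$. The elements of $v$ alive at $(x,j)$ have weight $\pi_v(x,2^j-1)$, which is at least the optimal policy's expected reward from this start of $v$. Summing over jobs and averaging over outcomes proves the lemma. ∎

*Proof of Theorem 4.1.* Let $\tau_0=\eta\,\mathit{OPT}/(24g)$. For a threshold $\tau$, run the ellipsoid method [GLS88] on
$$\{\lambda\ge0:\ \mathcal L_\lambda\le\tau\text{ for every plan}\}.$$
At a query point $\lambda\ge0$, apply Lemma 5.2. If the resulting plan has $\mathcal L_\lambda>\tau$, return its constraint. Otherwise, abort. All coefficients have encoding length polynomial in $\Gamma$ and $\langle I\rangle$, since a run has at most $L$ trips of at most $n$ jobs each.

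If $\tau<\tau_0$, the method never aborts. A run that does not abort yields polynomially many plans whose constraints have no common solution $\lambda\ge0$. By LP duality, some convex combination of these plans satisfies (4) and has value greater than $\tau$. We find it by solving an explicit LP. It also satisfies the linear constraints (1)–(3).

Finally, $\tau_1:=\sum_v\pi_v(d(\rho,v),0)$ lies between $\mathit{OPT}$ and $n\cdot\mathit{OPT}$. We may assume that it is positive. Try $\tau=\tau_1,\tau_1/2,\dots$ until a run does not abort. This happens after $O(\log(n\alpha g))$ trials, with $\tau\ge\tau_0/2$. ∎

### Proof of Lemma 5.1

Write $s=(u,x,b)$ and $s^*=s^*_{k_J+1}$. All expectations about the optimal policy are conditioned on $\mathcal H$. Define
$$\bar\Phi(\tilde s)=\max_{s''\succeq\tilde s}\Phi(s''),\qquad\Lambda(\tilde s)=\bar\Phi(s)-\bar\Phi(\tilde s),\qquad\Lambda^*=\mathbb E[\Lambda(s^*)].$$
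All our trips use a map $\psi$ that attains the maximum in $\bar\Phi$. The *loss* $\Lambda$ is non-decreasing along $\preceq$, and it is nonnegative on states $\succeq s$. Also,
$$\mathbb E[\Phi(s^*)]\le\bar\Phi(s)-\Lambda^*.\tag{5}$$

The empty trip with end state $s$ has value $\bar\Phi(s)$. This suffices if $b>k_J$, so assume $b\le k_J$.

**Scores.** Let $Y_v(\tilde x,x')$ be the $y$-weight of the elements of $v$ that are alive at $(\tilde x,k_J)$ but not at $(x',k_J^++1)$. It is non-increasing in $\tilde x$ and non-decreasing in $x'$. Let
$$H_v(\tilde x)=\mathbb E\bigl[\Lambda(v,\tilde x,\mathrm{wait}(S_v))\,\mathbf 1\{S_v\text{ is large}\}\bigr].$$
This is non-decreasing in $\tilde x$, and it is nonnegative when $s\preceq(v,\tilde x,b)$.

Take each set $C_i$ to be as large as (T3) allows. A trip tries each of its jobs with probability between $\varepsilon/2$ and $\varepsilon$. So its value is at least $\bar\Phi(s)$ plus its *score*, defined as
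$$\varepsilon\sum_i\Bigl(\tfrac12Y_{v_i}(x_i,x')-H_{v_i}(x_i)\Bigr)-\Lambda(s').$$

**The algorithm.** We return the trip of highest score among the following candidates.

1. The empty trip with end state $s$, which has score $0$.
2. For every state $s'=(v,x',b)\succeq s$, the trip with the single job $v$, label $x'$ and end state $s'$.
3. For every state $s'=(u',x',b)\succeq s$, a trip with end state $s'$ obtained from Theorem 2.1, as follows.

For the third kind, start from a copy of $u$, and use weights $\ell_v$, capacity $1/2$, and rewards
$$f_v(t)=\begin{cases}\max\{0,\tfrac12Y_v(x+t,x')-H_v(x+t)\}&\text{if }x+t+d(v,u')\le x',\\0&\text{otherwise}.\end{cases}$$
These functions are non-increasing. Label each job on the returned path by $x$ plus its travel time, and delete the jobs with zero reward. The result is a valid trip with end state $s'$.

Let $\nu\ge0$ be the highest score. By (5), it suffices to prove that
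$$\nu\ge\eta\,\mathbb E[y(F_J)]-\Lambda^*.\tag{6}$$

**Cutting the optimal policy into chunks.** Let $v_1,v_2,\dots$ be the random sequence of jobs that the optimal policy starts in phases of $J$, and let $x_1,x_2,\dots$ be their travel times. Cut this sequence greedily into *chunks*: begin a chunk with the next job, and extend it as long as its load stays at most $1/2$. Each chunk has load at most $1/2$ or consists of a single job. Any two consecutive chunks have total load greater than $1/2$.

For a chunk $A$ with last index $r$, put
$$s_A=(v_r,x_r,b),\qquad G_A=\sum_{i\in A}\Bigl(\tfrac12Y_{v_i}(x_i,x_r)-H_{v_i}(x_i)\Bigr).$$
We claim that every possible chunk satisfies
$$\nu\ge\frac\varepsilon\alpha\,G_A-\Lambda(s_A).\tag{7}$$
If $G_A\le0$, this follows from $\nu\ge0$. If $A$ is a single job, use the candidate of the second kind with end state $s_A$. Otherwise, the path from $u$ through $A$ is feasible for the subroutine call with end state $s_A$. It reaches each $v_i$ by time $x_i-x$, so it has reward at least $G_A$. The subroutine finds reward at least $G_A/\alpha$, which gives (7).

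We need three estimates.

*The number of chunks.* Every job in the sequence starts before processing time $T_J$. So the truncated sizes $\min\{S_{v_i},T_J\}$ always sum to at most $2T_J$. Each size is independent of the decision to start its job. Hence, given the history up to the start of any job $v_i$, the expected total load of $v_i,v_{i+1},\dots$ is at most $2$.

If this load is $\ell$, then at most $4\ell+1$ chunks lie entirely after index $i$. So at most $4\ell+2$ chunks end at index $i$ or later, and their conditional expected number is at most $10$. In particular, the expected total number of chunks is at most $10$.

*Losses at the ends of chunks.* Fix $\theta\ge0$, and let $i$ be the first index with $\Lambda(v_i,x_i,b)>\theta$. This index is recognized before $v_i$ is processed. If it exists, then $\Lambda(s^*)>\theta$, because $s^*\succeq(v_i,x_i,b)$. Every chunk with $\Lambda(s_A)>\theta$ ends at index $i$ or later. The expected number of such chunks is therefore at most $10\Pr[\Lambda(s^*)>\theta]$. Integrating over $\theta$ gives
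$$\mathbb E\Bigl[\sum_A\Lambda(s_A)\Bigr]\le10\Lambda^*.$$

*Losses from large sizes.* A job $v_i$ with a large size is the last one in the sequence, and it finishes in a later phase than it starts. It is marked with probability $1/2$, and in that case $s^*\succeq(v_i,x_i,\mathrm{wait}(S_{v_i}))$. Hence
$$\mathbb E\Bigl[\sum_iH_{v_i}(x_i)\Bigr]\le2\Lambda^*.$$

Since $Y_v$ is non-decreasing in its second argument, the $Y$-terms of all chunks sum to at least $y(F_J)$. Now sum (7) over the chunks and take expectations. Using $\nu\ge0$, $\Lambda^*\ge0$ and $\varepsilon\le\alpha$, we obtain
$$12\nu\ \ge\ 10\nu\ \ge\ \frac\varepsilon\alpha\Bigl(\tfrac12\mathbb E[y(F_J)]-2\Lambda^*\Bigr)-10\Lambda^*\ \ge\ \frac\varepsilon{2\alpha}\mathbb E[y(F_J)]-12\Lambda^*.$$
Dividing by $12$ gives (6). ∎
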